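\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Lusin-type properties of plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a plurisubharmonic function on a pseudoconvex domain in $\CC^n$ agrees, outside a set of arbitrarily small measure, with a plurisubharmonic function of class $C^{1,1}_{\rm loc}$. We then show that $C^{1,1}_{\rm loc}$ can be replaced by $C^2$ if and only if $n\leq 2$. More precisely, approximation of class $C^2$ is always possible on the set where the complex Hessian has rank $0$, $n-1$ or $n$. For each of the other ranks it can fail, even locally and even for a function of class $C^{1,1}$.
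\end{abstract}

\maketitle

\section{Introduction and main results}

A function has the \emph{Lusin property of class $\mathcal C$} if it can be turned into a member of $\mathcal C$ by changing it on a set of arbitrarily small Lebesgue measure. We denote this measure by $\LL$ in every dimension.

Since the work of Whitney \cite{W} and of Calder\'on and Zygmund \cite{CZ} it has been known that Taylor expansions of order $k$ at almost every point lead to the Lusin property of class $C^k$. With $k=2$ this applies to convex functions and to subharmonic functions; see Alberti \cite{A} and Imomkulov \cite{I}. However, the approximating function comes from Whitney's extension theorem, and it no longer satisfies the differential inequality that defined the class.

Azagra and Haj\l asz \cite{AH} asked whether the inequality can be kept. They proved that a convex function on a bounded convex domain has convex Lusin approximations of class $C^{1,1}$, determined when there are global ones of class $C^{1,1}_{\rm loc}$ on $\R^n$, and raised the question for $C^2$. Another approach to their theorem is given in \cite{ACH}. Convex approximations of class $C^2$ were obtained by Azagra, Drake and Haj\l asz \cite{ADH} for locally strongly convex functions, and by Goldstein and Haj\l asz \cite{GH} in one variable.

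We study the same questions for the complex counterpart of convexity. We write \emph{psh} for plurisubharmonic and locally integrable.

\begin{prob}\label{P1}
{\em Does every psh function agree with a psh function of class $C^{1,1}_{\rm loc}$ outside a set of small measure?}
\end{prob}

\begin{prob}\label{P2}
{\em Can one take the approximating psh function of class $C^2$?}
\end{prob}

A psh function has no supporting hyperplanes, and it may equal $-\infty$ on a dense set. The usual regularization theorems \cite{R,D} alter it everywhere, and the quasicontinuity theorem of Bedford and Taylor \cite{BT2} only makes a restriction of it continuous. We know of no earlier work on either problem. The answer to the first one is positive.

\begin{thm}\label{T1}
Let $u$ be psh on a pseudoconvex domain $\Omega\subset\CC^n$, and let $\eps>0$. There is a psh function $g\in C^{1,1}_{\rm loc}(\Omega)$ with $\LL(\{u\neq g\})<\eps$.
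\end{thm}

No condition at infinity is needed, in contrast with the coercivity condition found in \cite{AH}. For instance, the theorem applies to $|\re z_1|$ on $\CC^n$, which has no convex modification on a set of finite measure other than itself.

Our main results concern Problem~\ref{P2}. A psh function $u$ has a complex Hessian $\HH u=(\partial^2u/\partial z_i\partial\bar z_j)$ at almost every point (see Theorem~\ref{CZ}), and the answer depends on the rank of this matrix.

\begin{thm}\label{T2}
Let $u$ be psh on a pseudoconvex domain $\Omega\subset\CC^n$, and let
$$
S=\{x\in\Omega:\ \rank\HH u(x)\in\{0,n-1,n\}\}.
$$
For every $\eps>0$ there is a psh function $g\in C^2(\Omega)$ with $\LL(S\cap\{u\neq g\})<\eps$.
\end{thm}

No other rank can be added to this list.

\begin{thm}\label{T3}
Let $1\leq k\leq n-2$. There are a psh function $u\in C^{1,1}(\CC^n)$ and a compact set $Z$ of positive measure such that $\rank\HH u=k$ almost everywhere in $Z$, and
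$$
\LL(\{x\in Z\cap U:\ u(x)=g(x)\})=0
$$
for every open set $U\subset\CC^n$ and every psh function $g\in C^2(U)$.
\end{thm}

If $n\leq2$, the set $S$ has full measure. If $n\geq3$, a density point of $Z$ can be translated into any given domain. So the two theorems settle Problem~\ref{P2}.

\begin{cor}
Let $\Omega\subset\CC^n$ be a pseudoconvex domain. The following are equivalent:
\begin{enumerate}
\item Every psh function on $\Omega$ agrees with a psh function of class $C^2(\Omega)$ outside a set of arbitrarily small measure.
\item $n\leq 2$.
\end{enumerate}
\end{cor}

For $n=1$ this says that the approximation in Imomkulov's theorem can be taken subharmonic. Our approximations are not convex even when $u$ is, and we make no claim about the $C^2$ problem for convex functions.

Let us describe the proofs and the origin of their ingredients. The local part of Theorem~\ref{T1} is short. Like the extension formula used in \cite{AH}, it rests on a convex envelope. It works because an upper bound for the Hessian can be imposed by taking suprema of averages of translates.

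Continuity of the Hessian also requires a sharp lower bound in the directions where $\HH u$ is positive. This is the main difficulty. We obtain it from a family of psh envelopes, one for each scale, and from a maximum principle for a function of four points. Arguments with several points go back to \cite{K,ALL}. Our auxiliary function imitates a Bellman function \cite{NT} for M.~Riesz's theorem on conjugate functions. The maximum principle works when the kernel of $\HH u$ has dimension at most one.

The function in Theorem~\ref{T3} is a partial Legendre transform, as in \cite{Ki}. Its building block lives on the hyperbolic cross $\{|z_1z_2|<\rho\}$, which plays the role of Bohr's staircase in the theory of strong differentiation \cite{G}.

\section{Preliminaries and tools}

We write $D^2f$ for the real Hessian, $\HH f[v]$ for the Levi form, and
$$
\square_hf(x)=f(x+h)+f(x-h)-2f(x).
$$
Inequalities such as $D^2f\leq M$ are understood in the sense of distributions. By Schwarz's convexity criterion, a continuous function on an open set satisfies $D^2f\geq-M$ if $\limsup_{t\to0}t^{-2}\square_{te}f(x)\geq-M$ for all $x$ and all unit vectors $e$. A supremum of psh functions is psh whenever it is continuous.

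\begin{thm}[\cite{CZ}; see also \cite{ABC}]\label{CZ}
If $u$ is subharmonic and locally integrable in an open subset of $\R^m$, then for almost every $x$ there is a polynomial $T_x$ of degree at most two with $T_x(x)=u(x)$ and $\int_{B(x,t)}|u-T_x|=o(t^{m+2})$ as $t\to0$.
\end{thm}

We set $\HH u(x)=\HH T_x$. If $g\in C^{1,1}$, then $\HH u=\HH g$ almost everywhere in $\{u=g\}$, as one sees at density points.

We will often use the \emph{regularized maximum} \cite[I.5.18]{D}. Fix a smooth even probability density $\theta$ supported in $[-\frac12,\frac12]$, and for $T>0$ put
$$
M_T(t_1,\dots,t_m)=\int\max_i(t_i+Ts_i)\prod_i\theta(s_i)\,ds .
$$
This function is smooth, convex and nondecreasing. It commutes with adding a constant to all entries, and $0\leq M_T-\max\leq T/2$. An entry which is at most $\max_it_i-T$ can be deleted. Thus $M_T$ preserves plurisubharmonicity and the classes $C^2$ and $C^{1,1}_{\rm loc}$. For some function $0\leq\vartheta\leq1$,
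\begin{equation}\label{smax}
D^2M_T(f_1,f_2)=\vartheta D^2f_1+(1-\vartheta)D^2f_2+O\big(T^{-1}|\nabla(f_1-f_2)|^2\big).
\end{equation}

The next lemma is standard. The translation argument in it comes from \cite{BT1}.

\begin{lem}\label{env}
{\rm(a)} A subharmonic function $f$ on $\CC^n$ with $D^2f\leq M$ is of class $C^{1,1}$.

{\rm(b)} Let $w$ be continuous on $\CC^n$, with $D^2w\leq M$, and suppose that $w$ has a psh minorant. Then its largest psh minorant $P$ is of class $C^{1,1}$. Moreover $\det\HH P(x)=0$ whenever $P(x)<w(x)$ and $P$ is twice differentiable at $x$.
\end{lem}

\begin{proof}
(a) The eigenvalues of the Hessian of a mollification of $f$ are at most $M$ and have nonnegative sum, so they are bounded.

(b) The psh function $\frac12(P(\cdot+h)+P(\cdot-h))-\frac M2|h|^2$ lies below $w$, hence below $P$. So (a) applies. Suppose that $P(x)<w(x)$ and $\HH P(x)>0$, and let $T$ be the second order Taylor polynomial of $P$ at $x$. For small $\eps$ and then small $t$, the psh function $T-\eps|\cdot-x|^2+\eps t^2/4$ is below $w$ in $B(x,t)$, below $P$ near $\partial B(x,t)$, and above $P$ at $x$. This contradicts the maximality of $P$.
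\end{proof}

Jensen's lemma \cite[Lemma A.3]{CIL}, applied to $f-|\cdot-x_0|^4$, gives the following.

\begin{lem}\label{jensen}
Let $f$ be of class $C^{1,1}$ near a local maximum point $x_0$. Outside any given null set there are points $x_i\to x_0$ where $f$ is twice differentiable and $D^2f(x_i)\leq o(1)$.
\end{lem}

\begin{thm}[{\cite[Theorem 1.3.8]{S}}]\label{wall}
If $\Lambda\subset\CC^m$ is compact and polynomially convex, there is a smooth psh function $\psi\geq0$ on $\CC^m$ which vanishes exactly on $\Lambda$ and is strictly psh off $\Lambda$.
\end{thm}

A finite union of disjoint compact convex subsets of $\CC$ is polynomially convex, and so is a product of such unions. This allows us to patch unrelated local approximations.

\begin{prop}\label{glue}
Let $\Omega\subset\CC^n$ be a pseudoconvex domain, let $\mathcal C$ be $C^{1,1}_{\rm loc}$ or $C^2$, and let $u$ be measurable on $\Omega$. Suppose that almost all of a measurable set $S\subset\Omega$ is covered by countably many sets $\{x\in U_i:u(x)=g_i(x)\}$, where $U_i$ is open and $g_i\in\mathcal C(U_i)$ is psh. Then for every $\eps>0$ there is a psh function $g\in\mathcal C(\Omega)$ with $\LL(S\cap\{u\neq g\})<\eps$.
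\end{prop}

\begin{proof}
Exhaust $\Omega$ by holomorphically convex compact sets $K_j\subset\operatorname{int}K_{j+1}$, where $K_0$ is a point, and put $g^0=0$. Let $g^j$ be psh and of class $\mathcal C$ in an open set $W\supset K_j$. It is enough to find a psh function $g^{j+1}\in\mathcal C(\operatorname{int}K_{j+2})$ which equals $g^j$ on $K_j$, and equals $u$ on all but an arbitrarily small part of $S\cap K_{j+1}\setminus K_j$.

Cover all but a small part of this set by disjoint compact sets $S_1,\dots,S_m\subset K_{j+1}\setminus K_j$ with $S_i\subset U_i$ and $u=g_i$ on $S_i$. Shrink $W$ so that it misses them. Take finitely many $f_\alpha\in\mathcal O(\Omega)$ with $|f_\alpha|<\frac12$ on $K_j$ and $\max_\alpha|f_\alpha|>2$ on $K_{j+2}\setminus W$. Let $\mathcal F$ consist of the functions $f_\alpha$ and $f_\alpha+\tau z_\beta$, $1\leq\beta\leq n$, where $\tau>0$ and $\tau|z|<\frac12$ on $K_{j+2}$.

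Let $\Lambda\subset\CC$ be a disjoint union of the closed unit disc and finitely many closed squares of diameter at most $\ell$. For any $\ell>0$ we can choose the squares so that $\Lambda$ carries nearly all the mass of each of the finite measures $f_\#(\LL|_{K_{j+2}})$, $f\in\mathcal F$. Then
$$
X=\{x\in K_{j+2}:\ f(x)\in\Lambda\text{ for all }f\in\mathcal F\}
$$
has nearly full measure in $K_{j+2}$. Split $X$ into finitely many disjoint compact pieces according to the components of $\Lambda$ that contain the values $f(x)$. The piece on which all values lie in the disc contains $K_j$ and lies in $W$. If a piece meets $S_i$, then for some $\alpha$ the functions $f_\alpha$ and $f_\alpha+\tau z_\beta$ all map it into squares, so its diameter is at most $2\sqrt n\,\ell/\tau$. For small $\ell$ it lies in $U_i$ and meets no other $S_{i'}$.

Define $G$ near $X$ as $g^j$ near the first piece, as $g_i$ near the pieces meeting $S_i$, and as $0$ near the others. Let $O\supset X$ be open and relatively compact in the domain of $G$, with $|G|\leq A$ on $O$. With $\psi$ from Theorem~\ref{wall} put $G'=A'\sum_{f\in\mathcal F}\psi\circ f-A-2$. For large $A'$ we have $G'\geq A+2$ on $K_{j+2}\setminus O$. We take $g^{j+1}=M_1(G,G')$ in $O$ and $g^{j+1}=G'$ elsewhere.
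\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{T1}}

Take a ball $B$ with $2B\Subset\Omega$, say the unit ball, and a positive integer $m$. For large $A$, the function $\max\{u,-m,A(|x|^2-2)\}$ on $2B$, extended by $A(|x|^2-2)$, is a psh function $v$ on $\CC^n$ which equals $\max\{u,-m\}$ in $B$. For large integers $M$ define
$$
g_M(x)=\sup_\mu\int\big(v(x+h)-M|h|^2\big)\,d\mu(h),
$$
where $\mu$ runs over finitely supported probability measures with mean zero. Then $g_M-M|x|^2$ is the concave envelope of $v-M|x|^2$, and it is finite. Hence $g_M$ is continuous and psh, and $g_M\in C^{1,1}$ by Lemma~\ref{env}(a).

Let $x$ and $T_x$ be as in Theorem~\ref{CZ} for $v$. The Laplacian of $v-T_x$ is bounded below. So the mean value inequality on $B(y,|y-x|)$ gives $v(y)-T_x(y)\leq C_x|y-x|^2$ near $x$. Since $v$ grows quadratically, for large $M$ we get
$$
v(x+h)\leq v(x)+\nabla T_x(x)\cdot h+M|h|^2\qquad\text{for all }h.
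$$
Thus $g_M(x)=v(x)$. Letting $B$, $m$ and $M$ run through countable families, we obtain the hypothesis of Proposition~\ref{glue} with $S=\Omega$. \qed

\subsection{Proof of Theorem \ref{T2}}

Fix $k\in\{0,n-1,n\}$ and a compact set $\mathcal Q$ of real quadratic forms $q$ on $\CC^n$ for which $\HH q\geq0$ has rank $k$. Constants in this subsection depend only on $n$ and $\mathcal Q$. Once $q$ is chosen we write $\tilde f=f-q$. For $f\in C^{1,1}$, let $\osc(f,x)$ be the limit as $t\to0$ of the essential oscillation of $D^2f$ in $B(x,t)$. If $\osc(f,x)=0$ for all $x$, then $f\in C^2$.

\begin{prop}\label{key}
There are $\delta_*>0$ and $C_*\geq1$ with the following property. Let $q\in\mathcal Q$, let $B$ be a ball, let $u\in C^{1,1}(5B)$ be psh, and let $E\subset\overline B$ be a compact set containing the center of $B$. Suppose that $0<\delta\leq\delta_*$ and
\begin{equation}\label{H}
|\nabla\tilde u(y)-\nabla\tilde u(x)|\leq\delta|y-x|\qquad\text{for all $x\in E$ and all $y$.}
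\end{equation}
\begin{enumerate}
\item[(i)] There is a psh function $g$ on $2B$ with $g=u$ on $E$ and $|D^2\tilde g|\leq C_*\delta$.
\item[(ii)] Suppose also that $|D^2\tilde u|\leq\kappa$, where $\delta\leq\kappa\leq\delta_*$. Then there are psh functions $g$, arbitrarily close to $u$ in $C^1(2B)$, such that $g=u$ on $E$, $|D^2\tilde g|\leq C_*\kappa$, and $\osc(g,x)\leq C_*\delta$ for all $x\in2B$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: normalization.} We may assume that $B$ is the unit ball and that $\tilde u$ and $\nabla\tilde u$ vanish at $0$. The function $M_\delta(\tilde u,10\delta(|x|^2-9))$ equals $\tilde u$ in $2B$ and equals its second entry for $|x|\geq4$. We use it in place of $\tilde u$. By \eqref{smax}, the hypotheses then hold on all of $\CC^n$, with $\delta$ and $\kappa$ multiplied by a constant, and
\begin{equation}\label{growth}
\tilde u\geq c|x|^2-c^{-1}
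\end{equation}
for some $c>0$, which may depend on $\delta$. Next subtract the pluriharmonic part of $q$ from $u$ and $q$, and make a complex linear change of variables. Since $\mathcal Q$ is compact, this only changes constants. So we may assume that
$$
q(x)=|x''|^2,\qquad x=(x',x'')\in\CC^{n-k}\times\CC^k .
$$
We will obtain the conclusions on any given bounded set. In case (ii) we fix $r>0$, which will tend to zero at the end. In case (i) we put $r=\infty$ and $\kappa=\delta$.

\emph{Step 2: a family of envelopes.} Let $d=\min\{\dist(\cdot,E),r\}$, and for $s>0$ put
$$
\Psi_s=s^{2/3}(s^2+d^2)^{2/3},\qquad w_s=u+\delta\Psi_s .
$$
We have $\Psi_s\leq s^2+d^2$, and $\Psi_{\lambda s}\geq\lambda^{2/3}\Psi_s$ for $\lambda\geq1$. Also $D^2\Psi_s\leq2$, because $d^2-|x|^2$ is concave and $\Psi_s$ is an increasing, concave, $1$-Lipschitz function of $d^2$. Let $P_s$ be the largest psh minorant of $w_s$. Then $u\leq P_s\leq w_s$, and Lemma~\ref{env}(b) applies. Define
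$$
\delta(s)=\delta+\kappa\min\big\{1,(\kappa/\delta)^{1/2}(s/r)^{2/3}\big\}.
$$
This is nondecreasing, at most $2\kappa$, and tends to $\delta$ as $s\to0$. Moreover $\delta(\lambda s)\leq\lambda\delta(s)$ for $\lambda\geq1$.

\begin{lem}\label{four}
If $\delta_*$ is small, there are constants $\lambda>1$ and $C$ such that, with $\mathcal E=C\delta(s)s^2(1+|h/s|^6)$, for all $s,x,h$ we have
\begin{align}
\tilde P_s(x+h)+\tilde P_s(x-h)&\leq2\tilde P_{\lambda s}(x)+\mathcal E,\label{up}\\
2\tilde P_s(x)&\leq\tilde P_{\lambda s}(x+h)+\tilde P_{\lambda s}(x-h)+\mathcal E\quad\text{if }h'=0.\label{down}
\end{align}
\end{lem}

\begin{proof}
By scaling, which replaces $r$ with $r/s$, we take $s=1$. For $a,b,\eta\in\CC^n$ put $Y=a-b$ and $\Theta=1+|Y|^2+|\eta|^6$. Define $L$ by $\kappa L^{2/3}=\delta r^{4/3}$, and let
$$
f(\Theta)=\delta\Theta^{2/3}+\kappa\big((L+\Theta)^{2/3}-L^{2/3}\big),
$$
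omitting the second term if $r=\infty$. The function $f$ is increasing and concave, with $f'(\Theta)\leq2\kappa\Theta^{-1/3}$ and $f(\Theta)\leq\delta(1)\Theta$ for $\Theta\geq1$. We claim that, for $x=a$ and for $x=b$,
\begin{equation}\label{stop}
\tilde w_1(a-\eta)+\tilde w_1(b+\eta)-\tilde u(a)-\tilde u(b)\leq C_1\big(\delta\Psi_1(x)+f(\Theta)\big).
\end{equation}
Indeed, $\Psi_1(a-\eta)+\Psi_1(b+\eta)\leq C(\Psi_1(x)+\Theta^{2/3})$. The rest of the left side is
$$
I=\int_0^1\big(\nabla\tilde u(b+t\eta)-\nabla\tilde u(a-\eta+t\eta)\big)\cdot\eta\,dt .
$$
If $d(x)<r$, then \eqref{H} and Young's inequality give
$$
I\leq2\delta|\eta|\big(d(x)+|Y|+|\eta|\big)\leq C\delta\big(\Psi_1(x)+\Theta^{2/3}\big).
$$
If $d(x)=r$, we are in case (ii), and
$$
I\leq\kappa|\eta|(|Y|+|\eta|)\leq2\kappa\Theta^{2/3}\leq2f(\Theta)+2\kappa L^{2/3}\leq2f(\Theta)+2\delta\Psi_1(x).
$$
This proves \eqref{stop}. Fix $\lambda>1$ with $\lambda^{2/3}\geq C_1$.

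Taking $a=b=x$ and $\eta=h$ in \eqref{stop}, we see that the psh function
$$
q+\tfrac12\big(\tilde P_1(\cdot+h)+\tilde P_1(\cdot-h)\big)-C_1f(1+|h|^6)
$$
lies below $w_\lambda$, hence below $P_\lambda$. This gives \eqref{up}.

If $k=0$, then \eqref{down} follows from $P_1\leq P_\lambda$. So assume that $n-k\leq1$. For $0<\eps<1$ let $Q=(1-\eps)P_1+\eps(q+\frac c2|x|^2-c^{-1})$. By \eqref{growth},
$$
Q\leq P_1-\tfrac{\eps c}2|x|^2,\qquad\HH Q\geq\tfrac{\eps c}2 .
$$
On the complex vector space $\mathcal V=\{(a,b,\eta):a'=b',\ \eta'=0\}$ consider
$$
\Xi=\tilde Q(a-\eta)+\tilde Q(b+\eta)-\tilde P_\lambda(a)-\tilde P_\lambda(b)-2C_1f(\Theta).
$$
We will show that $\Xi\leq0$. Then \eqref{down} follows by taking $(a,b,\eta)=(x+h,x-h,h)$ and letting $\eps\to0$.

By \eqref{stop},
$$
\Xi\leq C_1\delta\Psi_1(a)-C_1\delta\Theta^{2/3}-\tfrac{\eps c}2|a-\eta|^2 .
$$
Since $\Psi_1(a)=O(1+|a-\eta|^{4/3}+|\eta|^{4/3})$, the function $\Xi$ tends to $-\infty$ at infinity. Suppose that its maximum is positive. By \eqref{stop} and the choice of $\lambda$, we have $\Xi\leq0$ whenever $P_\lambda=w_\lambda$ at $a$ or at $b$. So near a maximum point $P_\lambda<w_\lambda$ at both $a$ and $b$.

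Each of $a$, $b$, $a-\eta$, $b+\eta$ is a surjective linear map $\mathcal V\to\CC^n$. By Lemma~\ref{jensen}, there is a sequence tending to the maximum point along which the first four terms of $\Xi$ are twice differentiable and $D^2\Xi\leq o(1)$. At a point of this sequence $\ker\HH P_\lambda(a)\times\ker\HH P_\lambda(b)$ has dimension at least two, by Lemma~\ref{env}(b). \emph{Because $n-k\leq1$}, it contains a pair $(\dot a,\dot b)$ with $\dot a'=\dot b'$ and $|\dot a|+|\dot b|=1$. Put
$$
\dot Y=\dot a-\dot b,\qquad\dot\eta=\tfrac14\Theta^{-1/3}\dot Y .
$$
We compute the Levi form of $\Xi$ on $(\dot a,\dot b,\dot\eta)\in\mathcal V$. The terms with $P_\lambda$ contribute zero. The terms with $Q$ contribute at least $\eps c/16$, because $|\dot a-\dot\eta|+|\dot b+\dot\eta|\geq\frac12$. The four terms with $q$ contribute
$$
2\re\langle\dot Y,\dot\eta\rangle-2|\dot\eta|^2\geq\tfrac38\Theta^{-1/3}|\dot Y|^2 .
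$$
Since $f$ is concave, the Levi form of $f(\Theta)$ is at most
$$
f'(\Theta)\big(|\dot Y|^2+9|\eta|^4|\dot\eta|^2\big)\leq4\kappa\Theta^{-1/3}|\dot Y|^2 .
$$
If $\delta_*$ is so small that $8C_1\kappa\leq\frac38$, the total is at least $\eps c/16$. This contradicts $D^2\Xi\leq o(1)$.
\end{proof}

\emph{Step 3: the lower bound for the Hessian.} Let $\rho$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$, let $\rho_s=s^{-2n}\rho(\cdot/s)$, and put $\beta_s=\rho_s*\tilde P_s$. The function $q+\beta_s$ is smooth and psh. If $\mu\leq2\rho_s$ is an even probability density, then
\begin{equation}\label{avg}
\mu*\tilde P_s\leq\tilde P_{\lambda s}+C\delta(s)s^2,\qquad\tilde P_s\leq\beta_{\lambda s}+C\delta(s)s^2 .
\end{equation}
The first inequality follows from \eqref{up}. The second follows from \eqref{down}, because $\rho$ is radial and $\tilde P_{\lambda s}$ is subharmonic in $x'$. Taking $\mu=\rho_s$, we see that $\beta_s\to\tilde u$ locally uniformly as $s\to0$, and that
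$$
\beta_s\leq\tilde u+C_2\delta d^2+C_2\delta(s)s^2 .
$$
For $i=2,3$ define $v_i$ by
$$
\tilde v_i=\sup\big\{\beta_s-iC_2\delta(s)s^2:\ s=\lambda^j,\ j\in\Z\big\}.
$$
These functions are continuous and psh, and $u\leq v_i\leq u+C_2\delta d^2$. The supremum is attained wherever $v_i>u$.

Suppose that, for some $x$ and $s$,
\begin{equation}\label{opt}
\beta_{\lambda^2s}(x)\leq\beta_s(x)+C\delta(s)s^2 .
\end{equation}
For $0<|h|\leq s$ and a small constant $c_1>0$, the function $\mu=\rho_s-c_1s^2|h|^{-2}\square_h\rho_s$ is an even probability density with $\mu\leq2\rho_s$. By \eqref{avg} and \eqref{opt}, $\mu*\tilde P_s(x)\leq\beta_s(x)+C\delta(s)s^2$. In other words,
\begin{equation}\label{low}
\square_h\beta_s(x)\geq-C\delta(s)|h|^2\qquad\text{for }|h|\leq s .
\end{equation}

If the supremum defining $v_i(x)$ is attained at $s$, then \eqref{opt} holds, and so \eqref{low} holds with $\tilde v_i$ in place of $\beta_s$. If $v_i(x)=u(x)$, then $|\beta_s(x)-\tilde u(x)|\leq C\delta(s)s^2$ for every $s=\lambda^j$, by the definition of $v_i$ and \eqref{avg}. So \eqref{opt} holds for all these $s$, and \eqref{low} gives $\square_h\tilde v_i(x)\geq-C\delta(s)s^2$ for $|h|=s$. Schwarz's criterion now shows that $D^2\tilde v_i\geq-C\kappa$ in $\CC^n$.

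If the supremum defining $v_3(x)$ is attained at $s$, then $v_2(x)-u(x)\geq C_2\delta s^2$. Hence, in an open neighborhood $W$ of $\{v_2=u\}$, it can only be attained at scales with $\delta(s)\leq2\delta$. Thus $D^2\tilde v_3\geq-C\delta$ in $W$. The psh function $v=(\delta/\kappa)v_2+(1-\delta/\kappa)v_3$ therefore satisfies
\begin{equation}\label{v}
\begin{gathered}
u\leq v\leq u+C_2\delta d^2,\qquad D^2\tilde v\geq-C\kappa\ \text{ in }\CC^n,\\
D^2\tilde v\geq-C\delta\ \text{ in }W\supset\{v=u\}.
\end{gathered}
\end{equation}

\emph{Step 4: the upper bound.} For a finitely supported probability measure $\mu$ with mean zero, let $\sigma^2=\int|h|^2d\mu$ and
$$
J(x,\mu)=\int\tilde v(x+h)\,d\mu(h)-(C_2+1)\delta\sigma^2-\delta r^{-2}\sigma^4 .
$$
Define $G$ by $\tilde G(x)=\sup_\mu J(x,\mu)$. Clearly $G\geq v$. By \eqref{H} and \eqref{v}, for each $x\in E$ the function $\tilde v$ lies below
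$$
\tilde u(x)+\nabla\tilde u(x)\cdot(\,\cdot-x)+(C_2+1)\delta|\cdot-x|^2,
$$
and then so does $\tilde G$. Hence $G$ is finite and $G=u$ on $E$. By \eqref{v}, $D^2\tilde G\geq-C\kappa$, so $G$ is continuous and psh. If $r=\infty$, then $\tilde G-(C_2+1)\delta|x|^2$ is concave. This proves (i) with $g=G$.

From now on we are in case (ii). Only measures with $J(x,\mu)\geq\tilde v(x)$ matter, and we call them \emph{relevant at $x$}. Since $\int\tilde v(x+h)\,d\mu\leq\tilde u(x)+\kappa\sigma^2+C_2\delta r^2$, they satisfy $\sigma^2\leq C\kappa r^2/\delta$. It follows that
\begin{equation}\label{close}
0\leq G-u\leq C\kappa^2r^2/\delta .
\end{equation}
Testing with the average of a relevant $\mu$ and the Dirac mass at $0$, we also get
\begin{equation}\label{var}
\delta\sigma^4\leq4r^2\big(G(x)-v(x)\big).
\end{equation}
Let $\mu_\pm$ be relevant at $x\pm h$, and let $\mu$ be the average of their translates by $\pm h$. Then $\sigma^2=\frac12(\sigma_+^2+\sigma_-^2)+|h|^2$, and
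\begin{equation}\label{mix}
J(x+h,\mu_+)+J(x-h,\mu_-)-2J(x,\mu)\leq C\delta(1+\sigma^2/r^2)|h|^2 .
\end{equation}
Thus $|D^2\tilde G|\leq C\kappa$.

Suppose that $G(x_0)=u(x_0)$. Then $B(x_0,3t)\subset W$ for some $t>0$. By \eqref{v} and Chebyshev's inequality,
$$
\square_hJ(\cdot,\mu)(x)\geq-C(\delta+\kappa\sigma^2/t^2)|h|^2\qquad\text{if }|x-x_0|<t,\ |h|<t .
$$
By \eqref{var}, $\sigma$ tends to zero uniformly over the measures relevant at $x$, as $x\to x_0$. Together with \eqref{mix}, this shows that $|D^2\tilde G|\leq C\delta$ in an open neighborhood $W'$ of $\{G=u\}$.

\emph{Step 5: smoothing.} Let $\eps=\delta/\kappa$, let $G_t$ be a mollification of $G$ with a kernel supported in $B(0,t)$, and put
$$
g=M_T\big((1-\eps)G+\eps u,\ G_t-2T\big).
$$
We work in a fixed large closed ball. Choose $T$ so small that the part of $\{\eps(G-u)\leq5T\}$ in this ball lies in $W'$, and then take $t$ small. The first entry minus the second is $2T-\eps(G-u)$, up to an error which tends to zero in $C^1$ as $t\to0$. So $g=u$ on $E$, and $g=G_t-2T$ is smooth where $\eps(G-u)>4T$.

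Since $G-u\geq0$ and $|D^2(G-u)|\leq C\kappa$, we have $|\nabla(G-u)|^2\leq C\kappa(G-u)$. Hence, where $\eps(G-u)<5T$, the last term of \eqref{smax} is at most $C\eps\kappa=C\delta$, and $|D^2\tilde g|\leq C\delta$. Therefore $\osc(g,\cdot)\leq C\delta$ and $|D^2\tilde g|\leq C\kappa$ throughout the ball. By \eqref{close}, $g\to u$ uniformly as $r,T,t\to0$. The Hessians are bounded, so the convergence holds in $C^1$.
\end{proof}

We can now prove Theorem~\ref{T2}. By Proposition~\ref{glue} and an exhaustion argument, it suffices to show the following: every set $S_0\subset S$ of positive measure has a subset of positive measure on which $u$ agrees with a psh function of class $C^2$ defined in some open set. By Theorem~\ref{T1} we may assume that $u\in C^{1,1}_{\rm loc}$. Shrinking $S_0$, we may assume that $\HH u$ has constant rank $k$ on $S_0$, and that the quadratic parts $q_x$ of the Taylor polynomials of $u$ at the points $x\in S_0$ lie in a compact set $\mathcal Q$ as above.

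We will use the following consequence of the theorems of Rademacher, Lusin and Egorov. Suppose that a function $f\in C^{1,1}$ equals $u$ on a bounded measurable set $S'\subset S_0$, and let $\delta>0$. Then there are $\ell>0$ and a compact set $E\subset S'$ of nearly full measure such that every $x_0\in E$ is a Lebesgue point of $D^2f$ with value $D^2q_{x_0}$, and
\begin{equation}\label{egorov}
|\nabla(f-q_{x_0})(y)-\nabla(f-q_{x_0})(x)|\leq\delta|y-x|
\end{equation}
for all $x\in E\cap B(x_0,\ell)$ and $y\in B(x_0,\ell)$.

Put $\kappa_j=2^{-j}\delta_*$. By \eqref{egorov} and Proposition~\ref{key}(i), there is a ball $B_0$ for which the following holds with $j=1$:
\begin{enumerate}
\item[$(*)_j$] There is a psh function $u_j$ of class $C^{1,1}$ near $\overline B_0$, with $\osc(u_j,\cdot)\leq\kappa_j$ on $\overline B_0$, which equals $u$ on a set $S_j\subset S_0\cap B_0$ of positive measure.
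\end{enumerate}

Assume $(*)_j$. Take $E$ and $\ell$ as in \eqref{egorov}, for $f=u_j$, $S'=S_j$ and $\delta=\kappa_{j+1}/C_*$. Decrease $\ell$ so that, on every ball of radius $\ell$ centered in $\overline B_0$, the function $u_j$ is defined and the essential oscillation of $D^2u_j$ is at most $2\kappa_j$. Choose a finite union $\Lambda\subset\CC$ of disjoint closed squares such that $S_{j+1}=E\cap\Lambda^n$ has nearly full measure in $E$, and the components of $\Lambda^n$ have diameter less than $\ell/5$. Let $\psi$ be given by Theorem~\ref{wall} for $\Lambda^n$.

For each component $\Lambda_i$ of $\Lambda^n$ meeting $E$, pick $x_i\in E\cap\Lambda_i$. Proposition~\ref{key}(ii), with $B_i=B(x_i,\ell/5)$, $q=q_{x_i}$ and $\kappa=2\kappa_j$, gives a psh function $g_i$ on $2B_i$. Take smooth functions $0\leq\chi_i\leq1$ with disjoint supports, such that $\chi_i=1$ near $\Lambda_i$ and the support of $\chi_i$ lies in $2B_i$ and misses the other components. Let $u_{j,t}$ be a mollification of $u_j$, and put
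$$
u_{j+1}=\eps'\psi+\Big(1-\sum_i\chi_i\Big)u_{j,t}+\sum_i\chi_ig_i,
$$
where $\eps'>0$ and $\eps'\|\psi\|_{C^2(B_0)}\leq\kappa_j$.

The terms of $D^2u_{j+1}$ containing derivatives of the $\chi_i$ are continuous. They are supported in a fixed compact set on which $\psi$ is strictly psh, and they are arbitrarily small if $u_{j,t}$ and the $g_i$ are close enough to $u_j$ in $C^1$. For such a choice $u_{j+1}$ is psh, $(*)_{j+1}$ holds, and $\|u_{j+1}-u_j\|_{C^{1,1}(B_0)}\leq C\kappa_j$.

We can arrange that $\bigcap_jS_j$ has positive measure. The functions $u_j$ converge in $C^{1,1}(B_0)$ to a psh function $g$ which equals $u$ on this set. Since $\osc(g,\cdot)=0$, we have $g\in C^2(B_0)$. \qed

\subsection{Proof of Theorem \ref{T3}}

It suffices to find $u$ and $Z$ in $\CC^3$ with the second property in the theorem. Indeed, Theorem~\ref{T2} then forces $\rank\HH u=1$ almost everywhere in $Z$. For general $n$ and $k$ we add $\sum_{i=4}^{k+2}|z_i|^2$ to $u$, multiply $Z$ by a closed ball of $\CC^{n-3}$, and use Fubini's theorem.

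We write points of $\CC^3$ as $(z,z_3)$, with $z=(z_1,z_2)$ and $z_3=p+iy$. Our example will have the form $\max_{\xi\in\R}(\xi p-\xi^2/2+V(z,\xi))$, which is psh when $V$ is psh in $z$. Constants in this subsection are absolute.

\emph{The building block.} Let $N$ be large, let $c_0\in(0,1)$ be a constant to be fixed below, and put
$$
h=e^{-3N},\qquad\sigma=c_0h,\qquad K=e^{10N},\qquad a(\xi)=M_h(\xi,-\xi).
$$
The function $a$ is even and convex, $|\xi|\leq a(\xi)\leq\max\{|\xi|,h\}$, and $a''\leq C/h$. Define smooth psh functions on $\CC^2$ by
$$
T_i=N^{-1}M_1(\log|z_i|,-10N),\qquad S=T_1+T_2+1,\qquad S^+=M_{1/K}(S,0).
$$
Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\geq0$ and $\chi=1$ on $[-\frac12,\frac12]$, and let
$$
\gamma(z,\xi)=\sigma\chi(\xi)\big[\xi(T_2-T_1)+a(\xi)(S-S^+)+S^+\big].
$$
The bracket equals $(a-\xi)T_1+(a+\xi)T_2+(1-a)S^++a$, so $\gamma$ is psh in $z$. For $|z|\leq4$ we have $|\gamma|+|\gamma_\xi|\leq C\sigma$, $|D^2\gamma|\leq e^{CN}$, $|S-S^+|\leq C$, and
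$$
|\gamma_{\xi\xi}|\leq C\sigma+Cc_0\mathbf 1_{\{|\xi|\leq h\}}|S-S^+| .
$$
For $t\geq0$, the set $\{|z|\leq4,\ |z_1z_2|<e^{-N-t}\}$ has measure at most $C(N+t)e^{-2N-2t}$. Since $|S-S^+|\leq K^{-1}+N^{-1}\log_+(e^{-N}/|z_1z_2|)$, we get
\begin{equation}\label{cost}
\int_{-1}^1\int_{|z|\leq4}\gamma_{\xi\xi}^2\leq Ce^{-5N}N^{-1}.
\end{equation}
Also, $\HH_z\gamma=0$ unless $|S|\leq1/K$ or $\min_i|z_i|\leq e^{1-10N}$.

A \emph{cell} is a cube of side $2$ in $\CC^2\times\R=\R^5$, centered at a point $(\zeta,m)\in(2\Z)^5$. Suppose that some cells have been declared active. Put
$$
\gamma_\zeta(z,\xi)=\sum_{m:\ (\zeta,m)\text{ active}}\gamma(z-\zeta,\xi-m),
$$
and let $\Gamma(z,\xi)$ be the regularized maximum $M_1$ of the numbers
$$
K\big(|z|^2-|z-\zeta|^2\big)+\gamma_\zeta(z,\xi),\qquad\zeta\in(2\Z)^4 .
$$
The first term is affine in $z$. As $\gamma$ grows logarithmically, only entries with $|z-\zeta|\leq3$ matter. We fix $c_0$ so small that the following hold for all large $N$.
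\begin{enumerate}
\item[($\Gamma$1)] $\Gamma$ is smooth and psh in $z$. It satisfies $|\Gamma-K|z|^2|\leq CK$, $|\Gamma_\xi|\leq C\sigma$ and $|D^2\Gamma|\leq e^{CN}$.
\item[($\Gamma$2)] $|\Gamma_{\xi\xi}|\leq\frac18$. Moreover $\Gamma_{\xi\xi}$ has mean zero on every cell, and it vanishes on cells which do not touch an active cell.
\item[($\Gamma$3)] In an active cell, outside a boundary layer of width $C/K$,
$$
\Gamma=K(|z|^2-|z-\zeta|^2)+\gamma(z-\zeta,\xi-m).
$$
\item[($\Gamma$4)] In an active cell, $\int\Gamma_{\xi\xi}^2\leq Ce^{-5N}N^{-1}$, and $\HH_z\Gamma=0$ outside a closed set of measure at most $Ce^{-9N}$.
\end{enumerate}
The mean in ($\Gamma$2) is zero because $\Gamma_\xi=0$ when $\xi$ is an odd integer. Property ($\Gamma$4) follows from ($\Gamma$2), ($\Gamma$3) and the estimates for $\gamma$.

When all cells are active and $\frac34\leq b\leq\frac54$, define
$$
U_b(z,z_3)=\max_{\xi\in\R}\big(\xi p-b\xi^2/2+\Gamma(z,\xi)\big).
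$$
This function is smooth, $|D^2U_b|\leq e^{CN}$, and $\partial_p^2U_b=1/(b-\Gamma_{\xi\xi})$. Up to affine functions, it is invariant under translations of $(z,p,y)$ by $(2\Z)^4\times2b\Z\times\R$. Put
$$
\eps_N=e^{-5N}N^{-3/4}.
$$
The example works because $\eps_N$ is much larger than the bound in \eqref{cost}.

\begin{lem}\label{rigid}
If $N$ is large enough, then for every $R\geq1000$ there is $\tau=\tau(N,R)\in(0,1)$ with the following property. Let $g\in C^{1,1}(B_R)$ be psh, where $B_R=B(0,R)\subset\CC^3$. Suppose that $|D^2g|\leq R$, that $|D^2_{z_3}g|\leq2$, and that $g_{pp}$ takes values in an interval of length $c_0/32$. Then for all $b\in[\frac34,\frac54]$,
$$
\LL(\{|g-U_b|>\tau\})>\eps_N\LL(B_R).
$$
\end{lem}

\begin{proof}
If no $\tau$ works, the Arzel\`a--Ascoli theorem gives $b$ and $g$ as in the statement such that $\phi=g-U_b$ and $F=\{\phi\neq0\}$ satisfy $\LL(F)\leq\eps_N\LL(B_R)$. We show that this is impossible. Note that $|D^2_{z_3}\phi|\leq C$. Since $\partial_p^2U_b=1/b+O(h)$ on most of $B_R$, we have
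\begin{equation}\label{conv}
g_{pp}\geq1/b-c_0/32-Ch .
\end{equation}

\emph{Step 1: choice of a cell.} By the Hardy--Littlewood maximal inequality there is $x_1\in B_{R/2}$ with $\LL(F\cap B(x_1,t))\leq C\eps_Nt^6$ for all $t$. Let $A(t)=\sup_{B(x_1,t)}\phi_+$. Since $\Delta\phi\geq-e^{CN}$, the mean value inequality gives
$$
A(t)\leq C\eps_NA(2t)+e^{CN}t^2\leq\tfrac1{16}A(2t)+e^{CN}t^2\qquad(t\leq R/4).
$$
Both $\phi$ and $\nabla\phi$ vanish at density points of $B_R\setminus F$, so $A(R/2)\leq e^{CN}R^3$. By iteration, $A(100)\leq e^{CN}$. Using the invariance of $U_b$, we may therefore assume that
\begin{equation}\label{cell}
\phi\leq e^{CN}\ \text{ in }B_{50},\qquad\LL(F\cap B_{50})\leq C\eps_N .
\end{equation}

Let $D=\{z:e^{-N}\leq|z_i|\leq\frac12,\ S\leq-1/N\}$. In $D$ we have $T_i=N^{-1}\log|z_i|$ and $S^+=0$. For $z\in D$ and $|p|\leq\frac14$ the maximum defining $U_b$ is attained in $|\xi|<\frac12$, so
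\begin{equation}\label{U}
U_b=\max_{|\xi|\leq1/2}\big(\xi\,[p+\sigma(T_2-T_1)]-b\xi^2/2+\sigma a(\xi)S\big).
\end{equation}
Use the coordinates $w_i=\log z_i\in\CC/2\pi i\Z$. For fixed $\xi$, the expression in \eqref{U} and its $\xi$-derivative are affine in $(\re w,p)$. It follows that through each point $(w^*,z_3^*)$ there passes a complex plane
\begin{equation}\label{leaf}
z_3=z_3^*+e_1(w_1-w_1^*)+e_2(w_2-w_2^*),\qquad|e_i|\leq2h/N,
\end{equation}
along which the maximizing $\xi$ is constant, as long as $z\in D$ and $|p|\leq\frac14$. On this plane $U_b$ is affine, so $\phi$ is psh.

For $(t_1,t_2)=(\frac13,\frac23)$, $(\frac23,\frac13)$ and $(\frac12,\frac12)$, consider the set
$$
\{z:\ -9\leq\log|z_i|+Nt_i\leq-1,\ i=1,2\}\subset D .
$$
Let $\mathcal R$ be the union of these three sets, and define $\mathcal R'$ in the same way with bounds $-8$ and $-2$. On $\mathcal R$, $|z_1z_2|$ is comparable to $e^{-N}$. Let $\LL'$ be Lebesgue measure in the coordinates $(w,z_3)$, and put
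$$
\eta=e^{2N}\eps_N=N^{-3/4}h .
$$
By \eqref{cell}, $\LL'(F\cap(\mathcal R\times\{|z_3|\leq2\}))\leq C\eta$. Apply the maximal inequality in the variable $y$, and translate in $y$ by at most $1$. For $O=\mathcal R\times\{|z_3|\leq\frac14\}$ we obtain
\begin{equation}\label{window}
\LL'(F\cap O\cap\{|y|\leq t\})\leq C\eta\min\{t,1\}\qquad\text{for all }t>0 .
\end{equation}

\emph{Step 2: an upper bound.} We claim that
\begin{equation}\label{pin}
\phi(z,p)\leq C\eta^2\qquad\text{for $z\in\mathcal R'$ and real $p$ with }|p|\leq\tfrac18 .
\end{equation}
Let $\psi\leq\frac14$ be the distance to $\partial O$ in the coordinates $(w,z_3)$, and let $l\geq8$ be a large constant. It suffices to show that $\phi\psi^l\leq C\eta^2$ on $O\cap\{\phi\geq y^2\}$. Suppose that the maximum over this set is positive and is attained at $(w^*,z_3^*)$. At this point write $\phi=t^2$, with $t>0$, and $\psi=\nu$. We may assume that $t>\eta$.

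Put $\varrho=\min\{t,\nu\}/8$. On the set $\{|w-w^*|\leq\nu/8,\ |z_3-z_3^*|\leq2\varrho\}$ we have $\psi\geq\nu/2$ and $|y|\leq2t$, and hence $\phi\leq2^lt^2$. Over the ball $|w-w^*|\leq\nu/8$, the plane \eqref{leaf} stays within $\varrho$ of $z_3^*$. By the mean value inequality, $\phi\geq t^2/2$ on this plane for a proportion at least $2^{-l-1}$ of the values of $w$. For each such $w$, the bound $|D^2_{z_3}\phi|\leq C$ shows that $\phi>0$ on a half disc of radius $\varrho/C$ in the variable $z_3$. So \eqref{window} gives
$$
\nu^4\varrho^2\leq C_l\,\eta\min\{t,1\}.
$$
If $t\leq\nu$, then $\nu^4t\leq C_l\eta$, and so $t^2\nu^l\leq C_l\eta^2$. If $t>\nu$, then $\nu^6\leq C_lh$, and \eqref{cell} gives $t^2\nu^l\leq C_le^{CN}h^{l/6}$. This is at most $C_l\eta^2$ when $l$ is a large enough constant. This proves \eqref{pin}.

\emph{Step 3: a lower bound deep inside the cross.} Apply \eqref{window} with $t$ a large constant multiple of $\eta$. It shows that the set
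$$
\{-8\leq\log|z_i|+N/2\leq-7,\ i=1,2\}\times\{|z_3|\leq t\}
$$
contains a density point $(z^1,z_3^1)$ of $\{\phi=0\}$. There $\phi$ and $\nabla\phi$ vanish, so $\phi(z^1,0)\geq-C\eta^2$.

Consider the points $\omega z^1\in D$, where $\omega\in\CC$ and $e^{-N/6}\leq|\omega|\leq e$. At these points $|T_2-T_1|\leq1/N$ and $S<0$, so \eqref{U} gives
$$
U_b(\omega z^1,0)=\sigma a(0)S(\omega z^1)+O(h^2/N^2).
$$
Since $S(\omega z^1)$ is harmonic in $\omega$, the function
$$
\mathfrak m(s)=\max_{|\omega|=e^s}\big(g(\omega z^1,0)-\sigma a(0)S(\omega z^1)\big)
$$
is convex. We have $\mathfrak m(0)\geq-C\eta^2$, and $\mathfrak m(1)\leq C\eta^2$ by \eqref{pin}. Therefore
$$
\mathfrak m(-N/6)\geq-CN\eta^2=-CN^{-1/2}h^2 .
$$
On the circle $|\omega|=e^{-N/6}$ we have $S=-\frac13+O(1/N)$. As $a(0)\leq h$, we obtain a point $\hat z$ with $-8\leq\log|\hat z_i|+2N/3\leq-7$ and
\begin{equation}\label{ridge}
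g(\hat z,0)\geq-\sigma h/3-o(h^2)\qquad(N\to\infty).
\end{equation}

\emph{Step 4: the contradiction.} Apply the maximum principle to $z_1\mapsto g(z_1,\hat z_2,4h)$ on the disc $\log|z_1|\leq-N/3-2$. On its boundary $(z_1,\hat z_2)\in\mathcal R'$, $T_2-T_1=-\frac13+O(1/N)$ and $S<0$. By \eqref{pin} and \eqref{U},
$$
g(\hat z,4h)\leq\frac{(4h-\sigma/3)^2}{2b}+o(h^2).
$$
Using the variable $z_2$ instead, we get the same bound for $g(\hat z,-4h)$. Together with \eqref{ridge}, this yields
\begin{align*}
g(\hat z,4h)+g(\hat z,-4h)-2g(\hat z,0)
&\leq\frac{16h^2}b-\frac{8\sigma h}{3b}+\frac{\sigma^2}{9b}+\frac{2\sigma h}3+o(h^2)\\
&\leq\frac{16h^2}b-c_0h^2+o(h^2).
\end{align*}
By \eqref{conv}, the left side is at least $16h^2/b-c_0h^2/2-o(h^2)$. For large $N$ this is a contradiction.
\end{proof}

\emph{Construction of $u$.} Let $(N_j)_{j\geq1}$ list all sufficiently large powers of two, each $N$ being repeated $\lceil1/\eps_N\rceil$ times. Put $\lambda_j=e^{-5N_j}/N_j$ and $\lambda_0=0$. Then
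$$
\sum_j\eps_{N_j}=\infty,\qquad\text{while}\quad\sum_j\lambda_j\ \text{ is as small as we wish.}
$$
We construct smooth functions $V_j(z,\xi)$, psh in $z$, and decreasing compact sets $Z_j$. We start with $V_0=0$, $Z_0=[0,1]^5$ and $\tau_0=t_0=1$. At step $j$ we first choose a large integer $\alpha_j$, and put $R_j=\alpha_j^3$ and $\tau_j=\tau(N_j,R_j)$. We then choose a small $\ell_j\in(0,1)$, and put $t_j=\ell_j/\alpha_j$.

Group the cells into cubes of side $10R_j$. The images of these cubes under $(z,\xi)\mapsto(\ell_jz,t_j\xi)$ will be called \emph{blocks}. A block $B$, together with its cells, is active if
\begin{equation}\label{active}
B\subset Z_{j-1},\qquad\HH_zV_{j-1}=0\ \text{ on }B,\qquad|\partial_\xi^2V_{j-1}|\leq\tfrac18\ \text{ on }2B .
\end{equation}
Let $Z_j$ be the union of the active blocks, let $\Gamma_j$ be the corresponding function $\Gamma$ with $N=N_j$, and put
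$$
V_j(z,\xi)=V_{j-1}(z,\xi)+t_j^2\,\Gamma_j(z/\ell_j,\xi/t_j).
$$

By ($\Gamma$1) we can take $\alpha_j\geq10j$ so large that, whatever $\ell_j$ is, all second derivatives of $V_j-V_{j-1}$ other than $\partial_\xi^2$ are bounded by $2^{-j}$, and
\begin{equation}\label{tail}
|V_j-V_{j-1}|\leq2^{-j-5}(1+|z|^2)\min_{i<j}\tau_it_i^2 .
\end{equation}
We take $\ell_j$ so small that the following hold.
\begin{enumerate}
\item[(a)] $R_j\ell_j\leq2^{-j}\tau_{j-1}t_{j-1}^2$.
\item[(b)] On each block $B\subset Z_0$, the function $V_{j-1}$ is within $\tau_jt_j^2/4$ of its second order Taylor polynomial at any point of $B$.
\item[(c)] For each such block, the oscillation of $\partial_\xi^2V_{j-1}$ on $2B$ is at most $\lambda_j$.
\item[(d)] The blocks satisfying the first two conditions of \eqref{active} cover $Z_{j-1}$, except for a set of measure at most $C(\lambda_{j-1}+\lambda_j)$.
\end{enumerate}
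Condition (d) can be achieved because of ($\Gamma$4) at the previous step.

By ($\Gamma$2) and \eqref{active}, $|\partial_\xi^2V_j|\leq\frac14$ everywhere. So $V=\lim V_j$ is of class $C^{1,1}$ and psh in $z$, with $|D^2V|\leq C$ and $|V_{\xi\xi}|\leq\frac14$. Define
$$
u(z,z_3)=\max_{\xi\in\R}\big(\xi p-\xi^2/2+V(z,\xi)\big).
$$
The map $\Phi(z,\xi,y)=(z,\xi-V_\xi(z,\xi)+iy)$ is bi-Lipschitz, and $\xi$ is the maximizer at the point $\Phi(z,\xi,y)$. There $\nabla_zu=\nabla_zV$ and $u_p=\xi$. Hence $u$ is psh, and $|D^2u|\leq C$ and $|D^2_{z_3}u|\leq\frac43$.

We check that $Z_\infty=\bigcap_jZ_j$ has positive measure. Let $\varphi_j=\partial_\xi^2(V_j-V_{j-1})$ and $\Sigma_j=\sum_{i\leq j}\mathbf 1_{Z_i}\varphi_i$, so that $\Sigma_{j-1}=\partial_\xi^2V_{j-1}$ on $Z_{j-1}$. Since $\varphi_j$ has mean zero on each block, (c) and ($\Gamma$4) give
$$
\int\Sigma_j^2=\int\Sigma_{j-1}^2+2\int_{Z_j}\Sigma_{j-1}\varphi_j+\int_{Z_j}\varphi_j^2\leq\int\Sigma_{j-1}^2+C\lambda_j .
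$$
If a block of step $j$ fails only the third condition of \eqref{active}, then $|\Sigma_i|\geq\frac1{16}$ almost everywhere on it for all $i\geq j$. Chebyshev's inequality and (d) now give $\LL(Z_0\setminus Z_\infty)\leq C\sum_j\lambda_j<1$. We set $Z=\Phi(Z_\infty\times[0,1])$.

\emph{Comparison with the model.} Fix an active block $B$ of step $j$, and omit the index $j$ from $\ell_j,t_j,R_j,\tau_j,\alpha_j$. Let $(z^0,\xi^0)$ be the center of a rescaled cell nearest to the center of $B$. Evaluating derivatives at this point, put $b=1-\partial_\xi^2V_{j-1}$, and write $\nabla_z\partial_\xi V_{j-1}\cdot z=\re L(z)$ with $L$ complex linear. For $y^0\in2Rt\,\Z$, define the complex affine map
$$
X(z,z_3)=\big(z^0+\ell z,\ \xi^0-\partial_\xi V_{j-1}+iy^0+tz_3-\ell L(z)\big).
$$
Consider the expression whose maximum is $u(X(z,z_3))$, and replace its variable $\xi$ by $\xi^0+t\xi$. By (b) and \eqref{tail}, for $(z,z_3)\in B_R$ and $|\xi|\leq3R$ it is within $\tau t^2/2$ of
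$$
\pi(z,z_3)+t^2\big(\xi p-b\xi^2/2+\Gamma(z,\xi)\big).
$$
Here all cells of $\Gamma$ are active, and $\pi$ collects the terms independent of $\xi$. It is the sum of an affine function and $\frac12\ell^2D_z^2V_{j-1}(z^0,\xi^0)(z,z)$, so it is pluriharmonic by \eqref{active}. Both expressions are uniformly concave in $\xi$, and the second is maximized in $|\xi|\leq2R$. Hence the first is maximized in $|\xi|<3R$. Consequently,
\begin{equation}\label{model}
\big|t^{-2}(u\circ X-\pi)-U_b\big|\leq\tau/2\quad\text{in }B_R,
\end{equation}
and $X(B_R)\subset\Phi(\operatorname{int}B\times\R)$. For fixed $j$, the sets $X(B_R)$ associated with different pairs $(B,y^0)$ are therefore disjoint. The measure of $X(B_R)$ is a fixed multiple of the measure of the box $B\times[y^0,y^0+2Rt]$. Every point of $X(B_R)$ is within $CR\ell$ of every point in the image of this box under $\Phi$.

\emph{Conclusion.} Suppose that $g\in C^2(U)$ is psh and equals $u$ on a subset of $Z$ of positive measure. At almost every point of this subset, the first and second derivatives of $g$ and $u$ agree. So there are a ball $B_*\Subset U$ and a compact set $E\subset Z\cap B_*$ of positive measure with the following properties. On $E$ we have $g=u$ and $\nabla g=\nabla u$. In $B_*$ we have $|D^2g|\leq C$ and $|D^2_{z_3}g|\leq2$, and the oscillation of $g_{pp}$ is at most $c_0/32$.

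Let $j$ be large, and take a box of step $j$ which meets $\Phi^{-1}(E)$. Then $X(B_R)\subset B_*$, and $|g-u|\leq CR^2\ell^2$ on $X(B_R)$. The function $t^{-2}(g\circ X-\pi)$ satisfies the hypotheses of Lemma~\ref{rigid}: its second derivatives in $z_3$ are those of $g$, and its full Hessian is bounded by $C\alpha^2\leq R$. By that lemma and \eqref{model}, $|g-u|>\tau t^2/2$ on a proportion at least $\eps_{N_j}$ of $X(B_R)$. These boxes cover $\Phi^{-1}(E)$. Summing over them, we find that
$$
A_j=\big\{x\in B_*:\ \tau_jt_j^2/2<|g(x)-u(x)|\leq CR_j^2\ell_j^2\big\}
$$
has measure at least $\eps_{N_j}\LL(E)/C$. By (a), the sets $A_j$ are pairwise disjoint for large $j$. Since $\sum_j\eps_{N_j}=\infty$, this contradicts $\LL(B_*)<\infty$. \qed

\begin{thebibliography}{99}

\bibitem{A} G. Alberti, {\em On the structure of singular sets of convex functions}, Calc. Var. Partial Differential Equations 2 (1994), 17--27.

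\bibitem{ABC} G. Alberti, S. Bianchini, G. Crippa, {\em On the $L^p$-differentiability of certain classes of functions}, Rev. Mat. Iberoam. 30 (2014), 349--367.

\bibitem{ALL} O. Alvarez, J.-M. Lasry, P.-L. Lions, {\em Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem{ACH} D. Azagra, A. Cappello, P. Haj\l asz, {\em A geometric approach to second-order differentiability of convex functions}, Proc. Amer. Math. Soc. Ser. B 10 (2023), 382--397.

\bibitem{ADH} D. Azagra, M. Drake, P. Haj\l asz, {\em $C^2$-Lusin approximation of strongly convex functions}, Invent. Math. 236 (2024), 1055--1082.

\bibitem{AH} D. Azagra, P. Haj\l asz, {\em Lusin-type properties of convex functions and convex bodies}, J. Geom. Anal. 31 (2021), 11685--11701.

\bibitem{BT1} E. Bedford, B.A. Taylor, {\em The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

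\bibitem{BT2} E. Bedford, B.A. Taylor, {\em A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{CZ} A.P. Calder\'on, A. Zygmund, {\em Local properties of solutions of elliptic partial differential equations}, Studia Math. 20 (1961), 171--225.

\bibitem{CIL} M.G. Crandall, H. Ishii, P.-L. Lions, {\em User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{D} J.-P. Demailly, {\em Complex analytic and differential geometry}, online book, 2012.

\bibitem{GH} P. Goldstein, P. Haj\l asz, {\em $C^2$-Lusin approximation of convex functions: one variable case}, arXiv:2505.22975.

\bibitem{G} M. de Guzm\'an, {\em Differentiation of integrals in $\R^n$}, Lecture Notes in Math. 481, Springer, 1975.

\bibitem{I} S.A. Imomkulov, {\em Twice differentiability of subharmonic functions}, Russian Acad. Sci. Izv. Math. 41 (1993), 157--167.

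\bibitem{Ki} C.O. Kiselman, {\em The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

\bibitem{K} N.J. Korevaar, {\em Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem{NT} F. Nazarov, S. Treil, {\em The hunt for a Bellman function}, St. Petersburg Math. J. 8 (1997), 721--824.

\bibitem{R} R. Richberg, {\em Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968), 257--286.

\bibitem{S} E.L. Stout, {\em Polynomial convexity}, Progress in Mathematics 261, Birkh\"auser, 2007.

\bibitem{W} H. Whitney, {\em On totally differentiable and smooth functions}, Pacific J. Math. 1 (1951), 143--159.

\end{thebibliography}
\end{document}
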